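# Dynamic Approximation Algorithms for Feedback Vertex Set and Deletion to Bounded Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** A near-optimal vertex cover can be maintained cheaply in any graph that undergoes edge insertions and deletions. For the next problems in the same family, where vertices are deleted to leave a forest or a graph of small treewidth, fast dynamic algorithms have needed a small optimum or a sparse input.

We remove both restrictions. We maintain a $(2+\varepsilon)$-approximate feedback vertex set of an arbitrary $n$-vertex graph, deterministically, in $O(\varepsilon^{-4}\log^3 n)$ amortized time per update. We also maintain a constant-factor approximation, in $O(\log^3 n)$ amortized time, for vertex deletion to any hereditary $\mathsf{CMSO}_2$-definable class of bounded treewidth. This covers every Planar $\mathcal F$-Deletion problem. The factor $2$ is optimal under the Unique Games Conjecture, and logarithmic update time is necessary for any finite factor.

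## 1 Introduction

A dynamic approximation algorithm stores a changing instance of an optimization problem and keeps a solution whose value stays close to the optimum. Ideally it matches the best static ratio and spends polylogarithmic time per change.

The model case is Vertex Cover. Onak and Rubinfeld [OR10] obtained a constant ratio with polylogarithmic update time. The ratio was brought down to $2$ with randomization [BGS11, Sol16] and to $2+\varepsilon$ without it [BHI15, BK19].

Vertex Cover asks for the fewest vertices whose removal leaves treewidth $0$. Allowing treewidth $1$ gives Feedback Vertex Set. Both are instances of Planar $\mathcal F$-Deletion, where the remaining graph must exclude as minors a fixed finite family $\mathcal F$ with a planar member. Statically, Feedback Vertex Set has a $2$-approximation [BG96, BBF99], and every Planar $\mathcal F$-Deletion problem has a constant-factor approximation [FLMS12].

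The dynamic methods for Vertex Cover keep track of each constraint separately. That is not possible for these problems, since one new edge can create exponentially many cycles. This leaves two questions:

- Can the static ratio for Feedback Vertex Set be maintained, up to $\varepsilon$, with polylogarithmic update time in general graphs?
- Can a constant ratio be maintained with such an update time for every Planar $\mathcal F$-Deletion problem?

We answer both affirmatively.

### 1.1 Prior Work

One line of work solves these problems exactly when the optimum $k$ is small. Iwata and Oka [IO14] handled Feedback Vertex Set in graphs of bounded degree. Alman, Mnich and Vassilevska Williams [AMV17] handled all graphs in $2^{O(k\log k)}\log^{O(1)}n$ amortized time, and their algorithm is our starting point. Later data structures maintain any $\mathsf{CMSO}_2$ property under a bound on the feedback vertex number [MPS23] or the treewidth [KMNPS23, Kor25]. All these update times depend at least exponentially on the parameter.

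A second line restricts the input. Korhonen et al. [KNPS24] gave dynamic approximation schemes on apex-minor-free graphs, and recent papers treat domination in sparse graphs [BNPZ26, BS26]. The closest result to ours is by Bertram, Haun, Jensen and Korhonen [BHJK25]. They maintain protrusion decompositions in $O(\log n)$ amortized time and derive linear kernels and constant-factor approximations, provided that the graph always excludes a fixed topological minor.

In general graphs one can rerun a static algorithm after every $\varepsilon\cdot\mathrm{opt}$ updates, as Gupta and Peng [GP13] did for matchings. This is fast only if the optimum is comparable to the size of the graph. We know of no earlier algorithm for Feedback Vertex Set in general graphs with a constant ratio and $n^{o(1)}$ update time.

### 1.2 Our Contributions

**Algorithmic Results.** A graph class is *hereditary* if it is closed under vertex deletion. The logic $\mathsf{CMSO}_2$ is monadic second-order logic with vertex sets, edge sets and modular counting.

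**Theorem 1.** *Let $\Pi$ be a nonempty hereditary $\mathsf{CMSO}_2$-definable class of graphs of bounded treewidth. There is a constant $c$ and a deterministic algorithm that maintains, for an arbitrary graph $G$ under edge insertions and deletions, a set $S$ with $G-S\in\Pi$ whose size is at most $c$ times the minimum. It takes $O((n+m)\log n)$ preprocessing time and $O(\log^3 n)$ amortized update time.*

**Theorem 2.** *For every $\varepsilon\in(0,1]$, a deterministic algorithm maintains a $(2+\varepsilon)$-approximate minimum feedback vertex set of an arbitrary graph under edge insertions and deletions. It takes $O(\varepsilon^{-2}(n+m)\log^2 n)$ preprocessing time and $O(\varepsilon^{-4}\log^3 n)$ amortized update time.*

**Discussion of the Algorithmic Results.** Excluding a planar minor bounds the treewidth [RS86], and excluding finitely many minors is hereditary and $\mathsf{CMSO}_2$-definable. So Theorem 1 covers Planar $\mathcal F$-Deletion. Examples are deletion to outerplanar graphs and to any fixed treewidth, pathwidth or treedepth.

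Both algorithms store their solution explicitly and work against an adaptive adversary. They need no promise about the graph or the optimum. The problems are unweighted, and the hidden constants are large. Each algorithm contains finite tables that depend only on $\Pi$.

**Hardness Results.** Section 7 derives three limits from known results. For Feedback Vertex Set, ratio $2-\varepsilon$ is hard under the Unique Games Conjecture, and every finite ratio requires $\Omega(\log n)$ update time. The directed problem conditionally requires polynomial update time.

**Preliminaries.** The graph $G$ is simple and has a fixed set $V$ of $n$ vertices. It has $m$ edges initially, and $\mathrm{opt}$ denotes its current optimum. For a function $f$ on vertices we write $f(S)=\sum_{v\in S}f(v)$. Arithmetic operations have unit cost. Outside the static algorithm of Proposition 3, all numbers have $O(\log n)$ bits. The results that we use without proof are stated in Section 8.

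## 2 Overview of the Algorithmic Techniques

**Kernels that stay valid under updates.** The Feedback Vertex Set algorithm of [AMV17] contracts the tree-like parts of the graph and reopens them only where an update lands. If the contracted graph has $M$ edges, then every solution meets a constant fraction of them, so a small solution contains a vertex of high degree. The key observation is that this remains true for a number of updates proportional to $M$. Those updates pay for rebuilding. The algorithm branches on the high-degree vertices and recurses to depth $k$.

**Prices in place of branching.** We keep this scheme, but we do not branch. Every vertex has a budget, and we charge vertices in proportion to their degree in the contracted graph, as in static local-ratio algorithms [BG96, BBF99]. A vertex whose budget runs out is deleted. Since every solution meets many edges, every solution pays a constant fraction of the charges.

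We stop charging once the deleted vertices meet a fixed fraction of the edges, and then contract again. The recursion is therefore a single path of $O(\log n)$ levels, whatever the optimum is. Each level is rebuilt on a schedule set by its own size, as in dynamic set cover [BHN19].

**Contraction for larger treewidth.** In place of trees we contract subgraphs with a bounded number of terminals. We require the terminals to be well linked inside the subgraph, following [RS91, Kor25, BHJK25]. This ensures that contraction does not increase treewidth by more than a constant factor. The contracted subgraphs of all levels form one forest of logarithmic depth, so an update reopens only three paths of it.

**The factor two.** Static $2$-approximations rely on a final pass that makes the solution minimal, and we cannot afford that pass on large levels. We show that it is unnecessary there. On a level much larger than the optimum, *every* small vertex set has at most about twice the total degree of any feedback vertex set. On the first level whose size is comparable to the optimum, we can afford a static algorithm.

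## 3 Related work

That solutions meet a constant fraction of the edges of a reduced graph was used by Becker, Bar-Yehuda and Geiger [BBG00] for Feedback Vertex Set. Fomin et al. [FLMS12] extended this to Planar $\mathcal F$-Deletion and obtained a randomized constant-factor approximation. Gupta et al. [GLLMW19] gave a deterministic $O(\log\eta)$-approximation for deletion to treewidth $\eta$, and Włodarczyk [Wło25] obtained a constant factor with weights.

Several of our tools are known. Section 4 contains versions of standard facts about well-linked sets [RS91, Kor25], with proofs. Searching for small pieces and grouping them by their boundary follows [FLMS12, BHJK25]. Lemma 12 is protrusion replacement [BFL+16]. What is new is the hierarchy that interleaves contraction with prices, its maintenance, and the analysis leading to the factor $2+\varepsilon$.

## 4 Clusters - Formalizations

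**Terminal graphs.** A *terminal graph* is a pair $(K,T)$ with $T\subseteq V(K)$. The vertices in $T$ are *terminals* and the others are *interior*. A *separation* of $K$ is a pair $(A,B)$ with $A\cup B=V(K)$ and no edge between $A\setminus B$ and $B\setminus A$. We call $(K,T)$ *linked* if every separation satisfies
$$|A\cap B|\ge\min\{|A\cap T|,\ |B\cap T|\}.$$

**Lemma 1.** *If $(K,T)$ is linked, then all terminals lie in one component of $K$, and $(K-x,T\setminus\{x\})$ is linked for every $x\in T$.*

*Proof.* Terminals in two components would give a violating separation with $A\cap B=\emptyset$. For the second claim, add $x$ to both parts of a separation of $K-x$. Both sides of the inequality grow by one. ∎

**Systems.** A *system* is a finite family of edge-disjoint linked terminal graphs, called *clusters*, in which an interior vertex of a cluster belongs to no other cluster. The *degree* $\deg(v)$ is the number of clusters that have $v$ as a terminal.

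A *group* is a subfamily $\mathcal G$. Its *boundary* $\partial\mathcal G$ consists of the vertices that are terminals both of a cluster in $\mathcal G$ and of a cluster outside $\mathcal G$. Let $K(\mathcal G)$ be the union of the clusters in $\mathcal G$. Let $H(\mathcal G)$ be the graph on their terminals in which the terminal set of each cluster is made a clique.

**Lemma 2.** *For every group $\mathcal G$ the following hold.*

1. *If $(H(\mathcal G),\partial\mathcal G)$ is linked, then so is $(K(\mathcal G),\partial\mathcal G)$.*
2. *If $K(\mathcal G)$ has treewidth at most $\eta$, then $H(\mathcal G)$ has treewidth at most $4\eta+4$.*

*Proof.* Write $H=H(\mathcal G)$. We turn any separation $(A,B)$ of $K(\mathcal G)$ into a separation $(A',B')$ of $H$ with
$$A'\supseteq A\cap V(H),\qquad B'\supseteq B\cap V(H),\qquad |A'\cap B'|\le|A\cap B|.$$

Start with $A'=A\cap V(H)$ and $B'=B\cap V(H)$. Consider a cluster with terminal set $T$. Subtracting $|A\cap B\cap T|$ from the inequality that defines linkedness shows that its interior contains at least $\min\{|T\setminus B|,|T\setminus A|\}$ vertices of $A\cap B$. If $|T\setminus B|\le|T\setminus A|$, add $T\setminus B$ to $B'$. Otherwise add $T\setminus A$ to $A'$.

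Now every terminal set lies in $A'$ or in $B'$. The interiors are disjoint from each other and from $V(H)$, so the size bound holds.

Part 1 follows by applying the linkedness of $(H,\partial\mathcal G)$ to $(A',B')$. For part 2, fix $Z\subseteq V(H)$ and take $(A,B)$ from Proposition 1(a). Then $(A',B')$ is balanced for $Z$ as well, so Proposition 1(b) applies with $s=\eta+1$. ∎

**Lemma 3.** *A nonempty group with $b$ boundary vertices can be partitioned into at most $2^b$ groups $\mathcal G'$, each with $|\partial\mathcal G'|\le b$ and with $(H(\mathcal G'),\partial\mathcal G')$ linked.*

*Proof.* We use induction on $b$. Let $T=\partial\mathcal G$. If $(H(\mathcal G),T)$ is linked, as it is when $b=0$, we are done. Otherwise take a violating separation $(A,B)$, and assign each cluster to a part that contains all its terminals.

The boundary of the clusters assigned to $A$ lies in $(A\cap B)\cup(T\setminus B)$. This set has fewer than $|B\cap T|+|T\setminus B|=b$ vertices. The same holds for $B$. In particular neither group is all of $\mathcal G$, and induction applies to both. ∎

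## 5 Deletion to Bounded Treewidth

> **$\Pi$-Deletion**
> *Input:* A graph $G$.
> *Task:* Find a smallest set $S\subseteq V(G)$ with $G-S\in\Pi$.

Let $\eta$ bound the treewidth of the graphs in $\Pi$, and fix the constants
$$t=8\eta+10,\qquad a=(t+1)2^t,\qquad q=2^ta+1,\qquad \alpha=\frac1{80qt}.$$
The data structure has an accuracy parameter $\gamma\in(0,\alpha/q]$ with $1/\gamma=O(n)$. Constants in $O(\cdot)$ do not depend on $\gamma$. Put
$$\Lambda=\big\lceil(2t+2)\gamma^{-1}\ln(3n^2)\big\rceil+1,\qquad W=\big\lceil2(t+1)^3n^2\gamma^{-2}\big\rceil .$$
Here $\Lambda$ will bound the number of levels, and $W$ is the budget of each vertex.

### 5.1 Algorithm Outline

The *atoms* are the vertices and the current edges of $G$. We keep *levels* $0,\dots,L$, each a partition of the atoms into clusters. *Step* $i$ leads from level $i$ to level $i+1$ and deletes a vertex set $X_i$, possibly empty. Write $X_{<i}=X_0\cup\dots\cup X_{i-1}$ and $X=X_{<L}$.

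The graph of a cluster of level $i$ consists of its atoms and the ends of its edges, with $X_{<i}$ removed. So the clusters of level $i$ have union $G-X_{<i}$. At level $0$ each atom is a cluster, and all its vertices are terminals. We keep three invariants.

- **(I1)** Each level is a system whose clusters have at most $t$ terminals.
- **(I2)** No vertex of $X_i$ is interior at level $i$.
- **(I3)** The atoms of a cluster of level $i+1$ are those of at most $3q$ clusters of level $i$, its *children*. Its interior contains their interiors.

By (I1), a cluster in which $v$ is interior contains the atom $v$ and all edges at $v$. A cluster is stored in constant space, as its terminal list, pointers to its parent and children, and a table described in Section 5.5.

To *copy* a cluster of level $i$ means to give it a parent with the same atoms and with $X_i$ removed from its terminals. By (I2) and Lemma 1, the copy is linked and has the same interior.

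Step $i$ also charges each vertex $v$ an integer *price* $p_i(v)\ge0$. The remaining budget before step $i$ is $r_i(v)=W-\sum_{j<i}p_j(v)$. It is always nonnegative, and it is zero exactly when $v\in X_{<i}$.

### 5.2 Static Construction

We describe how to build step $i$. The state of level $i$ at this moment is its *snapshot*. Let $M_i$ be the number of clusters in the snapshot and let $\deg_i$ be its degree function. If $M_i\le8q$, we stop and set $L=i$. Otherwise we proceed as follows.

**Finding groups to merge.** A *bridge* is a nonempty group that is connected under the relation of sharing a terminal outside the group's boundary. Bridges with the same boundary $B$ are components of the relation of sharing a terminal outside $B$, so they are disjoint. A bridge is *small* if it has at most $2q$ clusters and at most $t$ boundary vertices.

The terminals that connect a small bridge have degree at most $2q$. Hence a local search of constant size from each cluster lists all small bridges, of which there are $O(M_i)$. Sort them by boundary.

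For each boundary $B$ in turn, scan the small bridges with boundary $B$, skipping those that contain a cluster already marked *used*. Whenever the bridges collected have more than $a$ clusters in total, output their union as a *chunk*, mark its clusters used, and start a new collection.

The chunks are disjoint. Each has more than $a$ and at most $3q$ clusters, and at most $t$ boundary vertices. At the end, for each $B$, the small bridges with boundary $B$ and no used cluster have at most $a$ clusters in total.

**Merging step.** Suppose there are at least $\gamma M_i$ chunks. Partition each chunk as in Lemma 3, by brute force. Each part $\mathcal G$ with at least two clusters becomes the cluster $(K(\mathcal G),\partial\mathcal G)$ of level $i+1$, which is linked by Lemma 2. Copy all other clusters. Set $X_i=\emptyset$, $p_i=0$ and $z_i=0$.

**Pricing step.** Suppose there are fewer than $\gamma M_i$ chunks, so fewer than $3q\gamma M_i$ clusters are used. A cluster without terminals is a small bridge with empty boundary. There are thus at most $a+3q\gamma M_i\le M_i/2$ such clusters, and $\deg_i(V)\ge M_i/2$.

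For an integer $z\ge0$, let $A(z)$ be the set of terminals $v$ with $r_i(v)\le z\deg_i(v)$. Then $A(0)$ is empty and $A(W)$ contains every terminal. Let $z_i$ be the largest integer with $\deg_i(A(z_i))<\gamma M_i$, found by sorting. Set
$$X_i=A(z_i+1),\qquad p_i(v)=\min\{r_i(v),\ (z_i+1)\deg_i(v)\},$$
and copy all clusters. Every vertex outside $A(z_i)$ pays at least $z_i\deg_i(v)$. Therefore every $S\subseteq V$ satisfies
$$z_i\big(\deg_i(S)-\gamma M_i\big)\ \le\ p_i(S)\ \le\ z_i\deg_i(S)+tM_i. \tag{1}$$

Both kinds of step establish the invariants and take $O(M_i\log n)$ time.

Define the *size* of a level as its number of clusters plus the sum of its degrees. A newly built level $i+1$ is smaller than the snapshot of level $i$ by at least $\gamma M_i$. In a pricing step this holds because $\deg_i(X_i)\ge\gamma M_i$. In a merging step, each chunk has size more than $a$ and is replaced by clusters of total size at most $2^t(t+1)=a$.

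The next lemma is the only property of the search that we need.

**Lemma 4.** *Let $\mathcal U$ be a group of unused clusters in the snapshot of a pricing step. If $K(\mathcal U)$ has treewidth at most $\eta$, then $|\mathcal U|\le4q(|\partial\mathcal U|+1)$.*

*Proof.* We first claim that a group $\mathcal G$ of unused clusters with $q\le|\mathcal G|\le2q$ has more than $t$ boundary vertices. Suppose not, and split $\mathcal G$ into components under the relation of sharing a terminal outside $\partial\mathcal G$. Each component is a small bridge whose boundary is one of at most $2^t$ subsets of $\partial\mathcal G$. Hence $|\mathcal G|\le2^ta<q$, a contradiction.

By Lemma 2, $H(\mathcal U)$ has a tree decomposition with bags of size at most $4\eta+5=t/2$. Assign each cluster to a node whose bag contains its terminals. By duplicating bags, we may assume that the tree is rooted and binary and that each node receives at most one cluster.

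Repeatedly cut off a lowest subtree holding at least $q$ clusters. This divides the tree into at least $|\mathcal U|/(2q)$ connected pieces. All but at most one of them hold between $q$ and $2q$ clusters. In any tree at least half of the nodes have degree at most two. So at least $|\mathcal U|/(4q)-1$ pieces hold between $q$ and $2q$ clusters and are left by at most two tree edges.

Let $\mathcal G$ be the group held by such a piece. The terminals it shares with $\mathcal U\setminus\mathcal G$ lie in two bags, so there are at most $t$ of them. By the claim, $\partial\mathcal G$ has a further vertex. That vertex belongs to $\partial\mathcal U$ and to no cluster of $\mathcal U\setminus\mathcal G$. Different pieces give different vertices, so $|\mathcal U|/(4q)-1\le|\partial\mathcal U|$. ∎

### 5.3 Dynamically Maintaining the Levels

An insertion or deletion of an edge $uv$ is processed in two stages.

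**Local repair.** Destroy every cluster, at every level, that contains one of the atoms $u$, $v$, $uv$. Create new clusters at level $0$ for $u$ and $v$, and for $uv$ if it is being inserted. Then copy these, and every surviving cluster whose parent was destroyed, repeatedly up to level $L$. Prices and the sets $X_i$ do not change.

Each level is again a partition of the atoms. A new copy has the interior of the cluster it came from, which is empty or lay in the interior of the former ancestors of that cluster. So no vertex becomes interior at any level, and (I2) persists. Neither $u$ nor $v$ is interior to a surviving cluster, so the edge $uv$ does not violate (I1). Invariant (I3) holds for copies.

If there are at most $\Lambda$ levels, a repair destroys at most three clusters per level. It adds at most $9q\Lambda+3\le12q\Lambda$ clusters per level, and it takes $O(\Lambda^2)$ time.

**Rebuilding.** Step $i$ *expires* when more than
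$$\frac{\gamma M_i}{24q(t+1)\Lambda}$$
updates have occurred since it was built. After the repair, let $i$ be the first expired step, or let $i=L$ if there is none. Discard steps $i,i+1,\dots$ with their prices, and run the static construction from the current level $i$. Afterwards no step is expired, and level $L$ has at most $8q$ clusters.

Each vertex keeps a stack of its remaining budgets, and each step lists $X_i$ and the vertices it charged. Discarding a step therefore costs no more than was spent on creating its contents.

**Lemma 5.** *There are always at most $\Lambda$ levels, and $\sum_{j\ge i}M_j\le2(t+1)^2M_i/\gamma$ for all $i$. The amortized update time is $O(\gamma^{-4}\log^3n)$.*

*Proof.* Let $\Phi_i$ be the size of the snapshot of level $i$, so $M_i\le\Phi_i\le(t+1)M_i$. Assume inductively that there were at most $\Lambda$ levels during all earlier repairs.

When the snapshot of level $i+1$ is taken, step $i$ has not expired. So repairs have added at most $\gamma M_i/(2t+2)$ clusters to level $i+1$ since step $i$ was built, and
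$$\Phi_{i+1}\le\Phi_i-\gamma M_i+\frac{\gamma M_i}2\le\Big(1-\frac{\gamma}{2t+2}\Big)\Phi_i .$$
Since $\Phi_0\le3n^2$ and $\Phi_L\ge1$, the first two claims follow. It also follows that rebuilding from a level with $M$ clusters takes $O(\gamma^{-1}M\log n)$ time.

Suppose we rebuild from step $i$, which expired after $h$ updates. Level $i$ then has at most $M_i+12q\Lambda h=O(\Lambda h/\gamma)$ clusters. Charge $O(\Lambda\gamma^{-2}\log n)$ to each of these updates. An update is charged at most once for each $i$, hence $O(\Lambda^2\gamma^{-2}\log n)=O(\gamma^{-4}\log^3n)$ in total. This also covers the repair, and a rebuild from level $L$, which starts with $O(\Lambda)$ clusters. ∎

Since $M_0\le n^2$, the choice of $W$ gives
$$t\sum_iM_i\le\gamma W. \tag{2}$$

### 5.4 Bounding the Deleted Set

Consider any moment between updates, and let $F$ be an optimal solution for the *current* graph. Call a cluster in the snapshot of a pricing step $i$ *dirty* if it is used, or has since been destroyed, or has an interior vertex in $F$. Since the step has not expired, at most $\gamma M_i$ snapshot clusters have been destroyed. Interiors are disjoint, so the number $b_i$ of dirty clusters satisfies
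$$b_i\le4q\gamma M_i+\mathrm{opt}. \tag{3}$$
Every snapshot cluster that is not dirty is a subgraph of the current graph.

**Lemma 6.** *Every pricing step $i$ satisfies $\deg_i(F)+\mathrm{opt}\ge4\alpha M_i$.*

*Proof.* Let $\mathcal U$ consist of the snapshot clusters that are not dirty and have no terminal in $F$. Let $b=M_i-|\mathcal U|$. The graph $K(\mathcal U)$ is a subgraph of $G-F$, and $|\partial\mathcal U|\le tb$. Lemma 4 gives $M_i-b\le4q(tb+1)$.

As $M_i>8q$, this implies $b\ge M_i/(10qt)=8\alpha M_i$. On the other hand, $b\le\deg_i(F)+b_i$. Now use (3) and $4q\gamma\le4\alpha$. ∎

**Lemma 7.** *Suppose $\mathrm{opt}\ge1$, and let $\ell\le L$ be such that $M_i\ge\mathrm{opt}/\alpha$ for all $i<\ell$. Then*
$$\sum_{i<\ell}z_iM_i\le\frac{W\cdot\mathrm{opt}}{2\alpha}\qquad\text{and}\qquad\sum_{i<\ell}p_i(V)=O(W\cdot\mathrm{opt}).$$

*Proof.* For a pricing step $i<\ell$, Lemma 6 gives $\deg_i(F)\ge3\alpha M_i$. Hence $p_i(F)\ge2\alpha z_iM_i$ by (1). No vertex pays more than $W$ in total, which proves the first bound. The second follows from $p_i(V)\le tz_iM_i+tM_i$ and (2). ∎

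**Lemma 8.** *We always have $|X|=O(\mathrm{opt}/\gamma)$.*

*Proof.* If $\mathrm{opt}=0$, then Lemma 6 shows that there is no pricing step, and $X$ is empty. Otherwise let $\ell$ be the first index with $M_\ell<\mathrm{opt}/\alpha$, or $L$ if there is none.

Each vertex of $X_{<\ell}$ has paid $W$ in the steps before $\ell$. So $|X_{<\ell}|=O(\mathrm{opt})$ by Lemma 7. If $\ell<L$, the remaining steps delete at most $t\sum_{i\ge\ell}M_i=O(\mathrm{opt}/\gamma)$ vertices, by Lemma 5. ∎

### 5.5 Maintaining a Solution

We use the finite set of types from Proposition 2. The *table* of a cluster $(K,T)$ has an entry for each $Y\subseteq T$ and each type $\theta$. The entry is the minimum size of a set $I$ of interior vertices such that $(K-Y-I,\ T\setminus Y)$ has type $\theta$. It is $\infty$ if there is no such set.

The graph and terminals of a cluster never change, so its table is computed once, when it is created. For a copy at level $i+1$, read off the entries of the child in which its terminals in $X_i$ are deleted. For a merged cluster, try all choices of which terminals of the children are deleted and which types the children have, and record the best choice for each entry. Both take constant time.

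A set $I$ attaining a finite entry is recovered by following the recorded choices, entering a child only if its entry is positive. Every cluster entered contains the atom of a vertex of $I$. So this takes $O(1+|I|\Lambda)$ time.

**Lemma 9.** *At any time we can compute a solution of size $O(\mathrm{opt}/\gamma)$ in $O((\mathrm{opt}/\gamma+1)\Lambda)$ time.*

*Proof.* Combine the tables of the at most $8q$ clusters of level $L$ to find an optimal solution $I$ for $G-X$. Since $\Pi$ is hereditary, $|I|\le\mathrm{opt}$. Return $X\cup I$ and apply Lemma 8. ∎

To keep a solution in memory, we use the periodic recomputation of [GP13].

**Lemma 10.** *Let $\rho=O(1)$ and $0<\delta\le1/2$. Suppose a query returns a solution of size at most $\rho\cdot\mathrm{opt}$ in $O((\mathrm{opt}+1)Q)$ time. Then a $\frac{\rho+\delta}{1-\delta}$-approximate solution can be maintained explicitly with $O(Q/\delta)$ additional amortized time.*

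*Proof.* An edge update does not affect the graph obtained by deleting one of its ends. As $\Pi$ is hereditary, adding that end to a solution keeps it feasible. For the same reason an update changes the optimum by at most one.

Suppose a query returns $S$ when the optimum is $k$, and let $h=\lfloor\delta|S|/\rho\rfloor\le\delta k$. For each of the next $h$ updates, add an end of the updated edge to $S$. Throughout, the solution has size at most $(\rho+\delta)k$ and the optimum is at least $(1-\delta)k$.

After update $h+1$, query again and replace the solution. The optimum is then at most $k+h+1=O((h+1)/\delta)$. Charge the cost to these $h+1$ updates. ∎

*Proof of Theorem 1.* Take $\gamma=\alpha/q$ and $\delta=1/2$, and combine Lemmas 5, 9 and 10. Preprocessing consists of the static construction from level $0$ and one query. ∎

## 6 Feedback Vertex Set

> **Feedback Vertex Set**
> *Input:* A graph $G$.
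> *Task:* Find a smallest set $S\subseteq V(G)$ such that $G-S$ is a forest.

We use the data structure of Section 5 with $\eta=1$ and change only the query. The types can now be given explicitly. One type stands for all graphs with a cycle, and the type of a forest is the partition of its terminals into components. Parallel edges count as a cycle.

### 6.1 Degrees of Small Sets

As before, $F$ is an optimal solution for the current graph.

**Lemma 11.** *For every pricing step $i$ and every $S\subseteq V$,*
$$\deg_i(S)\le2\deg_i(F)+O(|S|+b_i).$$

*Proof.* Form the bipartite graph $J$ that joins each snapshot cluster that is not dirty to its terminals outside $F$.

We claim that $J$ is a forest. By Lemma 1, any two such terminals of a cluster are joined by a path inside that cluster that avoids $F$. Clusters are edge-disjoint. A cycle in $J$ would therefore give a nonempty closed trail in $G-F$, which is impossible.

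Let $D$ be the set of terminals of dirty clusters, and let $Z=(S\cup D)\setminus F$. Then $|Z|\le|S|+tb_i$. If $e$ is the number of edges of $J$ with an end in $Z$, then
$$\deg_i(S)\le\deg_i(F)+tb_i+e.$$
Each of these $e$ edges joins $Z$ to a component of $J-Z$. We count them according to three kinds of component.

- *Components with at least two edges to $Z$.* Contract each to a point. If there are $k$ of them, with $e'$ such edges in total, then $2k\le e'\le|Z|+k$, because the result is a forest. So $e'\le2|Z|$.
- *Components with one edge to $Z$ that contain a cluster with a terminal in $F$.* There are at most $\deg_i(F)$ of these.
- *The other components with one edge to $Z$.* Fix $v\in Z$, and let $\mathcal U_v$ consist of the clusters in all such components attached to $v$. A terminal of $\mathcal U_v$ other than $v$ lies outside $F\cup D$, so all its clusters are in the same component. Hence $\partial\mathcal U_v\subseteq\{v\}$. Also $K(\mathcal U_v)$ is a subgraph of $G-F$, so $|\mathcal U_v|\le8q$ by Lemma 4. These components contribute at most $8q|Z|$ edges.

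Thus $e\le\deg_i(F)+(8q+2)|Z|$, and the lemma follows. ∎

### 6.2 Replacing Clusters

Consider a terminal graph $(K,T)$ with at most $t$ ordered terminals. For $Y\subseteq T$ and a partition $\pi$ of $T\setminus Y$, let $f_K(Y,\pi)$ be its table entry. Let $\beta(K)$ be the entry for $Y=T$, which is the smallest entry. The *profile* of $(K,T)$ is the function
$$(Y,\pi)\mapsto\min\{f_K(Y,\pi)-\beta(K),\ t\}.$$
There are finitely many profiles. For each one that occurs, fix a *representative* with that profile and with $\beta$ as small as possible. This finite list depends neither on $G$ nor on $\varepsilon$.

**Lemma 12.** *Let $\Gamma$ be the union of a system of $s$ clusters of our data structure, possibly with some terminals deleted. Suppose interior vertices have weight $1$ and terminals have weights in $(0,1]$. Then a $2$-approximate minimum-weight feedback vertex set $S'$ of $\Gamma$ can be found in $O(s\log n+|S'|\Lambda)$ time.*

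*Proof.* Read the profile of each cluster $K_j$ from its table. Replace $K_j$ by its representative $R_j$, whose interior vertices get weight $1$. This gives a multigraph $\Gamma'$ of size $O(s)$. Put $\Delta=\sum_j(\beta(K_j)-\beta(R_j))$, so $\Delta\ge0$.

We show that a solution for $\Gamma'$ of weight $\omega$ yields a solution for $\Gamma$ of weight at most $\omega+\Delta$. Suppose that in $R_j$ the solution deletes the terminals $Y$ and the interior set $I$, and leaves the partition $\pi$. There are two cases.

- If the profile at $(Y,\pi)$ is less than $t$, replace $I$ by a set attaining $f_{K_j}(Y,\pi)$.
- Otherwise $|I|\ge\beta(R_j)+t$. Replace $I$ by all terminals of $K_j$ together with a set attaining $\beta(K_j)$.

In each case the weight grows by at most $\beta(K_j)-\beta(R_j)$. To see that the result is feasible, make the replacements of the first kind first. They preserve all partitions, so the remaining graph is still a forest. Then delete the additional terminals. This detaches the clusters of the second kind, which can now be exchanged freely.

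The same argument with $K_j$ and $R_j$ interchanged shows that the optimal weights satisfy $\omega^*(\Gamma')\le\omega^*(\Gamma)-\Delta$. Apply Proposition 3 to $\Gamma'$ and translate its output. The resulting weight is at most $2\omega^*(\Gamma')+\Delta\le2\omega^*(\Gamma)$. The interior sets are recovered from the tables as in Section 5.5. ∎

### 6.3 Answering a Query

Let $\kappa$ be the size of the solution from Lemma 9, so $\mathrm{opt}\le\kappa=O(\mathrm{opt}/\gamma)$. If $\kappa=0$, return the empty set. Otherwise let $\ell$ be the first index with $M_\ell<\kappa/\gamma$, or $L$ if there is none. Then
$$M_i\ge\mathrm{opt}/\gamma\quad\text{for all } i<\ell,\qquad M_\ell=O(\mathrm{opt}/\gamma^2). \tag{4}$$
In particular Lemma 7 applies to $\ell$. Level $\ell$ currently has at most $2M_\ell$ clusters.

Let $P(v)=\sum_{i<\ell}p_i(v)/W$ be the fraction of its budget that $v$ paid before level $\ell$. Call $v$ *heavy* if $P(v)\ge\gamma$. By Lemma 7 there are $O(\mathrm{opt}/\gamma)$ heavy vertices. To list them, each step records the vertices whose total payment first reaches $\gamma W$ at that step.

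Give each vertex $v$ of $G-X_{<\ell}$ the weight $w(v)=1-P(v)$ if it is heavy, and $w(v)=1$ otherwise. Then
$$1-P(v)\le w(v)\le1-P(v)+\gamma. \tag{5}$$

Start from the list of clusters of level $\ell$. While the list has a cluster above level $0$ that contains the atom of a heavy vertex, replace that cluster by its children. This does not modify the data structure. Finally delete $X_{<\ell}$ from the listed clusters. By (I3), this removes only terminals.

We obtain a system with union $G-X_{<\ell}$ in which no heavy vertex is interior. It has
$$O(M_\ell+\Lambda\cdot\mathrm{opt}/\gamma)=O(\mathrm{opt}\cdot\gamma^{-2}\log n)$$
clusters. Compute $S'$ by Lemma 12 with the weights $w$, and return $S=X_{<\ell}\cup S'$. This is a feedback vertex set of $G$.

**Lemma 13.** *If $\gamma$ is at most a sufficiently small absolute constant, then $|S|\le(2+O(\gamma))\,\mathrm{opt}$, and the query takes $O((\mathrm{opt}+1)\gamma^{-2}\log^2n)$ time.*

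*Proof.* We may assume $\mathrm{opt}\ge1$. The set $F\setminus X_{<\ell}$ is a solution for $G-X_{<\ell}$, and $P(v)=1$ on $X_{<\ell}$. So (5) gives
$$|S|\le P(S)+w(S')\qquad\text{and}\qquad w(S')\le2\big(\mathrm{opt}-P(F)+\gamma\,\mathrm{opt}\big).$$
Hence
$$|S|\le(2+2\gamma)\,\mathrm{opt}+P(S)-2P(F). \tag{6}$$

Consider a pricing step $i<\ell$. By (3) and (4), we have $b_i=O(\gamma M_i)$ and $|S|\le\gamma M_i|S|/\mathrm{opt}$. Apply (1) to both $S$ and $F$, and then Lemma 11:
$$\begin{aligned}p_i(S)-2p_i(F)&\le z_i\big(\deg_i(S)-2\deg_i(F)+2\gamma M_i\big)+tM_i\\&\le O(\gamma)\Big(1+\frac{|S|}{\mathrm{opt}}\Big)z_iM_i+tM_i .\end{aligned}$$
Sum over these steps and divide by $W$. Lemma 7 and (2) yield
$$P(S)-2P(F)\le O(\gamma)(\mathrm{opt}+|S|)+\gamma.$$
Substitute this in (6) and solve for $|S|$ to get the ratio. The time bound follows from Lemmas 9 and 12, since $|S'|=O(\mathrm{opt})$. ∎

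*Proof of Theorem 2.* If $\varepsilon<1/n$, run Proposition 3 after every update. Otherwise let $\gamma$ be a constant multiple of $\varepsilon$, small enough that Lemma 13 gives the ratio $\rho=2+\varepsilon/2$. Apply Lemma 10 with $\delta=\varepsilon/10$. The maintained solution has ratio at most $2+\varepsilon$.

The queries cost $O(\varepsilon^{-3}\log^2n)$ amortized time, and the levels cost $O(\varepsilon^{-4}\log^3n)$ by Lemma 5. Preprocessing consists of the static construction and one query. ∎

## 7 Lower Bounds

**Approximation ratio.** Add to each edge of a graph a new common neighbor of its ends. The minimum feedback vertex set of the result has the size of a minimum vertex cover of the original graph. Inserting the edges one at a time, a dynamic algorithm with ratio $2-\varepsilon$ and polynomial update time would approximate Vertex Cover within $2-\varepsilon$. This is NP-hard under the Unique Games Conjecture [KR08].

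**Update time.** With any finite ratio, the maintained set is empty exactly when the graph is a forest. So we can test whether two nonadjacent vertices of a forest are connected by inserting an edge between them and deleting it again. Dynamic connectivity needs $\Omega(\log n)$ amortized time per operation in the cell probe model with $O(\log n)$-bit words, even on disjoint paths [PD06]. The same bound therefore holds here, in contrast to Vertex Cover.

**Directed graphs.** A finite ratio for Directed Feedback Vertex Set detects acyclicity. By [AMV17, Theorem 2] and its proof, this needs polynomial time per operation under their Reachability Oracle hypothesis.

## 8 Results from Prior Work

### 8.1 Balanced Separations

A separation $(A,B)$ is *balanced for* a vertex set $Z$ if $|Z\setminus A|$ and $|Z\setminus B|$ are both at most $2|Z|/3$. The following facts underlie the treewidth approximation of Robertson and Seymour; see [CFK+15, Section 7.6].

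**Proposition 1.** *(a) A graph of treewidth at most $\eta$ has, for every $Z$, a separation balanced for $Z$ with $|A\cap B|\le\eta+1$. (b) If a graph has, for every $Z$, a separation balanced for $Z$ with $|A\cap B|\le s$, then its treewidth is at most $4s$.*

### 8.2 Types

**Proposition 2 ([Cou90]).** *Fix a $\mathsf{CMSO}_2$ sentence and an integer $s$. The graphs with at most $s$ ordered terminals can be assigned types from a finite set with two properties. First, the type of a graph determines whether it satisfies the sentence. Second, when edge-disjoint graphs are glued along terminals, or terminals are reordered or made interior, the type of the result is determined by the operation and the types of the arguments.*

We use this with $s=8qt$.

### 8.3 Static Feedback Vertex Set

**Proposition 3 ([BG96, BBF99]).** *A $2$-approximate minimum-weight feedback vertex set of a graph with $N$ vertices and edges can be found deterministically in $O(N\log N)$ time.*

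In Lemma 12 we apply this to a multigraph with weights at most $1$. To do so, subdivide every edge by a vertex of weight $1$, and replace each such vertex in the output by one of its neighbors.

## 9 Conclusion

Feedback Vertex Set and all Planar $\mathcal F$-Deletion problems can be approximated dynamically in general graphs with polylogarithmic update time, and for Feedback Vertex Set the ratio essentially matches the static one. Two directions remain.

First, our bounds are amortized, and there is a gap between $O(\log^3n)$ and the logarithmic lower bound. We do not know whether $O(\log n)$ worst-case time is possible.

Second, our analysis uses unit weights. With weights, one update can change the optimum arbitrarily, and a cheap solution can meet the interiors of many clusters. Handling this seems to require prices on interior vertices as well.
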